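\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ide}{\mathbf{I}}
\newcommand{\KL}[2]{D_{\mathrm{KL}}(#1\,\|\,#2)}
\DeclareMathOperator{\Cov}{Cov}

\title{On the Convergence of Gibbs Sampling over Networks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gibbs sampler on a bipartite network with strongly convex potentials at the vertices and quadratic interactions along the edges. Yuan, Fan, Liang, Wibisono and Chen proved that it converges linearly in Kullback--Leibler divergence by representing each update as a diffusion. We give a short proof of their theorem that applies the chain rule and the logarithmic Sobolev inequality directly to one update. It needs no diffusion, transport map or approximation argument. Under the same assumptions, the rate it yields is at least as fast as theirs, and is attained by Gaussian potentials on every network.
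\end{abstract}

\section{Introduction}\label{section:introduction}

Gibbs sampling is a standard tool for Bayesian inference in graphical models. Its two-block form also underlies the proximal sampler for log-concave distributions \citep{lee2021,chen2022}. \citet{yuan2023} extended the analysis of the proximal sampler to targets on a bipartite network,
\begin{equation}\label{eq:target}
\pi^{XY}\propto\exp\Bigg(-\sum_{i=1}^n f_i(x_i)-\sum_{j=1}^m g_j(y_j)-\sum_{i=1}^n\sum_{j=1}^m\frac{\sigma_{ij}}{2\eta}\|x_i-y_j\|^2\Bigg),
\end{equation}
with $x_i,y_j\in\R^d$, strongly convex $f_i,g_j$, edge weights $\sigma_{ij}\in[0,1]$ and $\eta>0$. Their main theorem (Theorem 4.2 of the arXiv version) states that updating the two sides in turn reduces the Kullback--Leibler (KL) divergence to \eqref{eq:target} by an explicit factor $e^{-C}$ per iteration. Their proof realizes each update as a Schr\"odinger bridge and differentiates the KL divergence along the Fokker--Planck equation. It then bounds the log-concavity of the bridge at every intermediate time through a block matrix computation, and applies the logarithmic Sobolev inequality (LSI) at each of these times.

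In this work, we prove the theorem without interpolation. By the chain rule, the KL divergence lost in one update is an average of divergences between conditional distributions. This loss controls the Fisher information after the update, and by the LSI the Fisher information controls the KL divergence that remains. For a number $\rho<1$ that measures the strength of the interaction, the result is
\[
(1-\rho^2)\cdot(\text{KL remaining})\;\le\;\tfrac12\,(\text{Fisher information})\;\le\;\rho^2\cdot(\text{KL lost}).
\]
Each update therefore contracts the KL divergence by $\rho^2$. The network enters only through a rescaling of the variables. The one substantial result we quote is the classical LSI for a strongly log-concave distribution, with the Poincar\'e inequality that it implies. The original proof quotes this LSI as well.

The ingredients come from earlier work. Splitting the entropy by conditioning, applying the LSI to the marginal, and bounding the resulting gradient by a conditional entropy are steps in the two-scale method for \emph{proving} an LSI \citep{otto2007,grunewald2009,srinivasan2025}. The closest version is that of \citet{bauerschmidt2019}, where convexity of the marginal potential also comes from a covariance bound. The passage from a covariance bound on all exponential tilts to a bound on a difference of means is the entropic stability argument of \citet{cheneldan2022}. Comparing the decrease of an objective with its squared gradient is the usual analysis of alternating minimization, which \citet{caprio2024} combined with an LSI to study the EM algorithm. Our observation is that the two-scale argument, stopped before its final step (an LSI for the conditionals), already proves the network theorem, and with the optimal constant.

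There are other routes to entropy contraction for Gibbs samplers. \citet{caputo2024} give a general criterion that requires Lipschitz bounds on the kernels in the $W_\infty$ and $W_1$ distances, together with a regularity condition. \citet{ascolani2024} prove an entropy inequality for random scans, which also controls two-block deterministic scans \citep{ascolani2025}, and \citet{power2026} proves a weighted version. The factor $\rho^2$ can be extracted from the weighted version by a limit (Remark~\ref{remark:transport}), so our contribution is the proof rather than this constant. The proofs of those two inequalities use Knothe--Rosenblatt maps, estimates of their Jacobians, and a separate truncation and regularization argument. None of these is needed here.

Section~\ref{section:preliminaries} lists the standard facts that we use. Section~\ref{section:twoblocks} proves the contraction for two blocks, which covers the two-node graph. Section~\ref{section:main} deduces the theorem for bipartite graphs, and Section~\ref{section:discussion} concludes.

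\section{Preliminaries}\label{section:preliminaries}

\subsection{Notations}
For a joint distribution $\pi^{XY}$, we write $\pi^X,\pi^Y$ for the marginals and $\pi^{X|y},\pi^{Y|x}$ for the conditionals given $Y=y$ and $X=x$. A distribution and its density share the same symbol. The norm $\|\cdot\|$ is the Euclidean norm on vectors and the operator norm on matrices.

\subsection{Sampling Background}
A function $V:\R^N\to\R$ is $\alpha$-strongly convex if $V-\frac\alpha2\|\cdot\|^2$ is convex. It need not be differentiable. For such a $V$ with $\alpha>0$, the distribution $\nu\propto e^{-V}$ satisfies the LSI with constant $\alpha$ (\citealp{bakry1985}; see also \citealp{bobkov2000}): for every distribution $\mu$ with $\mu/\nu$ smooth and positive,
\begin{equation}\label{eq:LSI}
\alpha\,\KL{\mu}{\nu}\le\frac12\,\E_\mu\Big\|\nabla\log\frac\mu\nu\Big\|^2 .
\end{equation}
The LSI implies the Poincar\'e inequality with the same constant, which for linear functions reads
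\begin{equation}\label{eq:cov}
\Cov(\nu)\preceq\alpha^{-1}\ide .
\end{equation}

The KL divergence is nonnegative, is unchanged by invertible linear changes of variables, and satisfies the chain rule
\begin{equation}\label{eq:chain}
\KL{\mu^{XY}}{\pi^{XY}}=\KL{\mu^Y}{\pi^Y}+\E_{y\sim\mu^Y}\KL{\mu^{X|y}}{\pi^{X|y}}.
\end{equation}
Lastly, if a log-Laplace transform $y\mapsto\log\int e^{\langle T(x),y\rangle}\kappa(\mathrm{d}x)$ of a measure $\kappa$ is finite everywhere, then it is smooth. Its gradient and Hessian are the mean and covariance of $T$ under the distribution proportional to $e^{\langle T(x),y\rangle}\kappa(\mathrm{d}x)$.

\section{Direct analysis of two-block sampling}\label{section:twoblocks}

\begin{assumption}\label{assum:blocks}
The functions $F:\R^N\to\R$ and $G:\R^M\to\R$ are $1$-strongly convex, and the matrix $S\in\R^{N\times M}$ satisfies $\|S\|\le\rho$ for some $\rho\in(0,1)$.
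\end{assumption}
We first analyze Algorithm~\ref{algo:gibbs} for the target
\begin{equation}\label{eq:blocks}
\pi^{XY}(x,y)=Z^{-1}\exp\big(-F(x)-G(y)+\langle x,Sy\rangle\big).
\end{equation}
Its potential is $(1-\rho)$-strongly convex, so the normalizing constant $Z$ is finite.

\begin{algorithm}[H]
\caption{The two-block Gibbs sampler}\label{algo:gibbs}
\begin{algorithmic}
\STATE \textbf{Input:} a target $\pi^{XY}$ and a starting point $x^0\sim\mu_0^X$
\FOR{$k=0,1,2,\dots$}
\STATE Step 1: Draw $y^k\sim\pi^{Y|x^k}$.
\STATE Step 2: Draw $x^{k+1}\sim\pi^{X|y^k}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

We write $\mu_k^{XY}$ for the law of $(x^k,y^k)$. The next theorem treats a single step.

\begin{theorem}[Strong data processing inequality]\label{theorem:step}
Let $\pi^{XY}$ be given by \eqref{eq:blocks} under Assumption~\ref{assum:blocks}. Let $\mu^X$ be any distribution, and let $\mu^{XY}$ be the law of $(x,y)$ when $x\sim\mu^X$ and $y\sim\pi^{Y|x}$. Then
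\[
\KL{\mu^Y}{\pi^Y}\le\rho^2\,\KL{\mu^X}{\pi^X}.
\]
\end{theorem}

\begin{proof}
We may assume that the right side is finite. With $h=\mu^X/\pi^X$, we have $\mu^{XY}=h(x)\,\pi^{XY}$. Define
\[
\Lambda(y)=\log\int e^{\langle x,Sy\rangle-F(x)}\rd x,\qquad
\Lambda_h(y)=\log\int h(x)\,e^{\langle x,Sy\rangle-F(x)}\rd x,
\]
so that $\pi^Y=Z^{-1}e^{\Lambda-G}$ and $\mu^Y=Z^{-1}e^{\Lambda_h-G}$. As these are probability densities, the convex functions $\Lambda$ and $\Lambda_h$ are finite almost everywhere, hence everywhere. They are therefore smooth, and $\nabla\Lambda_h(y)=\E_{\mu^{X|y}}[S^\top x]$. Since $\pi^{X|y}(x)=e^{\langle x,Sy\rangle-F(x)-\Lambda(y)}$ has a $1$-strongly convex potential, \eqref{eq:cov} gives
\begin{equation}\label{eq:hessian}
\nabla^2\Lambda(y)=S^\top\Cov(\pi^{X|y})\,S\preceq\rho^2\ide .
\end{equation}

We use \eqref{eq:hessian} twice. First, fix $y$ and put $w=\nabla\log\frac{\mu^Y}{\pi^Y}(y)=\nabla\Lambda_h(y)-\nabla\Lambda(y)$. For every $v\in\R^M$, the formula for $\pi^{X|y}$ and Taylor's theorem give
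\begin{align*}
0\le\KL{\mu^{X|y}}{\pi^{X|y+v}}
&=\KL{\mu^{X|y}}{\pi^{X|y}}-\langle\nabla\Lambda_h(y),v\rangle+\Lambda(y+v)-\Lambda(y)\\
&\le\KL{\mu^{X|y}}{\pi^{X|y}}-\langle w,v\rangle+\frac{\rho^2}{2}\|v\|^2 .
\end{align*}
The choice $v=w/\rho^2$ yields
\begin{equation}\label{eq:gradient}
\frac12\Big\|\nabla\log\frac{\mu^Y}{\pi^Y}(y)\Big\|^2\le\rho^2\,\KL{\mu^{X|y}}{\pi^{X|y}}.
\end{equation}

Second, \eqref{eq:hessian} shows that the potential $G-\Lambda$ of $\pi^Y$ is $(1-\rho^2)$-strongly convex. By \eqref{eq:LSI} and \eqref{eq:gradient},
\[
(1-\rho^2)\,\KL{\mu^Y}{\pi^Y}\le\rho^2\,\E_{y\sim\mu^Y}\KL{\mu^{X|y}}{\pi^{X|y}}.
\]
Add $\rho^2\KL{\mu^Y}{\pi^Y}$ to both sides. By \eqref{eq:chain}, the right side becomes $\rho^2\KL{\mu^{XY}}{\pi^{XY}}$. This equals $\rho^2\KL{\mu^X}{\pi^X}$ because $\mu^{XY}/\pi^{XY}=h(x)$.
\end{proof}

Exchanging the two blocks replaces $S$ by $S^\top$, so Theorem~\ref{theorem:step} applies to Step 2 as well as to Step 1. Moreover, $\mu_k^{XY}$ and $\pi^{XY}$ have the same conditionals given $X$. Applying the theorem $2k$ times, we obtain
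\begin{equation}\label{eq:iterate}
\KL{\mu_k^{XY}}{\pi^{XY}}=\KL{\mu_k^X}{\pi^X}\le\rho^{4k}\,\KL{\mu_0^X}{\pi^X}.
\end{equation}

\begin{remark}[Comparison with the transport approach]\label{remark:transport}
Apply Theorem 2 of \citet{power2026} to $\mu^{XY}$, with weights $\theta_1+\theta_2=1$ on the $X$ and $Y$ blocks. It gives Theorem~\ref{theorem:step} with $\rho^2$ replaced by $1-\lambda/\theta_1$, where $\lambda$ is the smaller root of $(\theta_1-\lambda)(\theta_2-\lambda)=\rho^2\theta_1\theta_2$. This factor equals $\rho$ for the equal weights of \citet{ascolani2024}, and it tends to $\rho^2$ as $\theta_1\to0$. We do not use this remark below.
\end{remark}

\section{Convergence over bipartite graphs}\label{section:main}

\begin{assumption}\label{assum:network}
The functions $f_i,g_j:\R^d\to\R$ are strongly convex with constants $\alpha_{f_i},\alpha_{g_j}>0$. The weights satisfy $0\le\sigma_{ij}\le1$, and the degrees $r_i=\sum_j\sigma_{ij}$ and $s_j=\sum_i\sigma_{ij}$ are all positive.
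\end{assumption}
These are the hypotheses of \citet{yuan2023}. For the target \eqref{eq:target}, with blocks $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$, both conditionals are products over vertices. Algorithm~\ref{algo:gibbs} is therefore their sampler, in which the vertices on one side are drawn independently given the other side.

Write $\alpha_f=\min_i\alpha_{f_i}$ and $\alpha_g=\min_j\alpha_{g_j}$. The constant in their theorem is
\begin{equation}\label{eq:C}
\begin{split}
C={}&\frac\eta n\int_0^1\left[\frac{\eta t(1-t)}{\min_j s_j}+\frac{mn(1-t)^2}{\alpha_f}+\frac{t^2}{\alpha_g}\right]^{-1}\rd t\\
&+\frac\eta m\int_0^1\left[\frac{\eta t(1-t)}{\min_i r_i}+\frac{mn(1-t)^2}{\alpha_g}+\frac{t^2}{\alpha_f}\right]^{-1}\rd t .
\end{split}
\end{equation}
Our rate is determined by a normalized adjacency matrix $R\in\R^{n\times m}$:
\[
R_{ij}=\frac{\sigma_{ij}}{\sqrt{a_ib_j}},\qquad a_i=r_i+\eta\alpha_{f_i},\qquad b_j=s_j+\eta\alpha_{g_j}.
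\]

\begin{theorem}[Convergence over a bipartite graph]\label{theorem:network}
Under Assumption~\ref{assum:network}, for every initial distribution $\mu_0^X$ and every $k\ge0$, Algorithm~\ref{algo:gibbs} with target \eqref{eq:target} satisfies
\[
\KL{\mu_k^{XY}}{\pi^{XY}}\le\|R\|^{4k}\,\KL{\mu_0^X}{\pi^X}\le e^{-kC}\,\KL{\mu_0^X}{\pi^X}.
\]
\end{theorem}

\begin{proof}
Let $p=\min_i\eta\alpha_{f_i}/r_i$ and $q=\min_j\eta\alpha_{g_j}/s_j$. For $\xi\in\R^n$ and $\zeta\in\R^m$, the Cauchy--Schwarz inequality with weights $\sigma_{ij}$ gives $(\xi^\top R\zeta)^2\le\big(\sum_i r_i\xi_i^2/a_i\big)\big(\sum_j s_j\zeta_j^2/b_j\big)$. Hence
\begin{equation}\label{eq:norm}
0<\|R\|^2\le\frac1{(1+p)(1+q)}<1 .
\end{equation}
Expand the squares in \eqref{eq:target} and set $\bar x_i=\sqrt{a_i/\eta}\,x_i$ and $\bar y_j=\sqrt{b_j/\eta}\,y_j$. In these variables the target has the form \eqref{eq:blocks}, with
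\[
F(\bar x)=\sum_i\Big(f_i(x_i)+\frac{r_i}{2\eta}\|x_i\|^2\Big),\quad
G(\bar y)=\sum_j\Big(g_j(y_j)+\frac{s_j}{2\eta}\|y_j\|^2\Big),\quad
S=R\otimes\ide_d .
\]
The $i$-th term of $F$ is $(a_i/\eta)$-strongly convex in $x_i$, and so $1$-strongly convex in $\bar x_i$. The same argument applies to $G$. Thus Assumption~\ref{assum:blocks} holds with $\rho=\|S\|=\|R\|$. The rescaled chain is the Gibbs sampler for the rescaled target, and KL divergences are unchanged. The first inequality is therefore \eqref{eq:iterate}.

It remains to compare the two constants. Let
\[
Q(t)=t(1-t)+\frac{(1-t)^2}{p}+\frac{t^2}{q}=(1-t)^2\Big(t+\frac1p\Big)+t^2\Big(1-t+\frac1q\Big).
\]
Since $r_i\le m$ and $s_j\le n$, we have $1/p\le m/(\eta\alpha_f)$ and $1/q\le n/(\eta\alpha_g)$. Term by term, the first bracket in \eqref{eq:C} is then at least $\frac\eta nQ(t)$, and the second is at least $\frac\eta mQ(1-t)$. For $A,B>0$, the Cauchy--Schwarz inequality gives $[(1-t)^2A+t^2B]^{-1}\le1/A+1/B$. Therefore
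\[
C\le2\int_0^1\frac{\mathrm{d}t}{Q(t)}\le2\int_0^1\Big(\frac1{t+1/p}+\frac1{1-t+1/q}\Big)\rd t=2\log\big[(1+p)(1+q)\big].
\]
With \eqref{eq:norm}, this gives $\|R\|^4\le e^{-C}$.
\end{proof}

For $n=m=1$ and $\sigma_{11}=1$, the factor $\|R\|^{4k}$ equals $(1+\eta\alpha_f)^{-2k}(1+\eta\alpha_g)^{-2k}$. Theorem~\ref{theorem:network} thus also contains the sharper two-node bound that \citet{yuan2023} prove separately (their Theorem 3.5). The next example shows that the factor cannot be improved for any choice of weights, convexity constants and $\eta$.

\begin{example}\label{ex:gaussian}
Take $f_i=\frac{\alpha_{f_i}}2\|\cdot\|^2$ and $g_j=\frac{\alpha_{g_j}}2\|\cdot\|^2$. In the rescaled variables, $F$ and $G$ are both $\frac12\|\cdot\|^2$. The two steps draw from $\mathcal N(S^\top\bar x,\ide)$ and $\mathcal N(S\bar y,\ide)$, and $\pi^X=\mathcal N(0,\Sigma)$ with $\Sigma=(\ide-SS^\top)^{-1}$. Let $u$ be a unit vector with $SS^\top u=\rho^2u$, where $\rho=\|R\|$, and start from $\mu_0^X=\mathcal N(u,\Sigma)$. Then $\mu_k^X=\mathcal N(\rho^{2k}u,\Sigma)$, and
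\[
\KL{\mu_k^{XY}}{\pi^{XY}}=\tfrac12(1-\rho^2)\rho^{4k}=\|R\|^{4k}\,\KL{\mu_0^X}{\pi^X}.
\]
\end{example}

\section{Discussion}\label{section:discussion}

We have derived the linear convergence of Gibbs sampling over a bipartite network, with the optimal rate, from the single Hessian bound \eqref{eq:hessian}. Two questions of \citet{yuan2023} can be restated in these terms.
\begin{itemize}
\item Which non-convex potentials can be treated? Strong convexity enters the proof of Theorem~\ref{theorem:step} only through \eqref{eq:hessian} and the LSI for $\pi^Y$. If $\nabla^2\Lambda\preceq L\ide$ and $\pi^Y$ satisfies the LSI with constant $\gamma$, the same lines give the factor $L/(L+\gamma)$. What is left is to bound $L$ and $\gamma$ from conditions on the individual vertices.
\item What is the optimal rate on a graph that is not bipartite? A sweep then involves at least three blocks, so Theorem~\ref{theorem:step} no longer applies as stated.
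\end{itemize}

\end{document}
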